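# Orthonormal bases do not imply the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that "every Hilbert space has an orthonormal basis" does not imply the axiom of choice over ZF. The statement holds in the basic Cohen model, so it does not even imply countable choice for sets of reals. It is also consistent with dependent choice and no well-ordering of the reals, and with any prescribed amount of higher dependent choice together with the failure of choice. In all these models, any two orthonormal bases of a Hilbert space have the same cardinality.

## 1. Introduction

Consider the following statements about real or complex Hilbert spaces.

- **ONB:** every Hilbert space has an orthonormal basis, that is, an orthonormal subset with dense linear span.
- **DIM:** any two orthonormal bases of a Hilbert space are equipotent.

Both follow from the axiom of choice, AC. We settle the question whether ONB implies AC.

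### Previous results

For algebraic bases the answer is yes. Blass [3] proved in ZF that AC holds if every vector space has a basis. Recent work shows that the axiom of foundation is not needed for this [14], and that in ZF it suffices to consider one fixed field [15]. The Nielsen–Schreier theorem has also been shown to imply AC [16].

Less was known for Hilbert spaces. Brunner [5] gave a permutation model containing a Hilbert space with no orthonormal basis. Blackadar, Farah and Karagila [4] developed the theory in ZF. They showed that ONB can fail [4, Theorem 6.2.3] and that DIM can fail [4, Example 6.3.1]. They also showed that both conclusions hold for spaces with a well-orderable dense subset [4, §4]. To my knowledge, no model of ZF + ONB + ¬AC was known.

### The new result

Following [4], a Hilbert space is an inner product space that is *σ-complete*: every decreasing sequence of nonempty closed sets with diameters tending to 0 has nonempty intersection. Equivalently, every Cauchy net converges. Under countable choice, and hence under the axiom of dependent choice DC, this is the same as convergence of Cauchy sequences [4, §1].

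For an infinite cardinal $\lambda$, the principle $\mathrm{DC}_\lambda$ says: if $F$ assigns a nonempty subset of $X$ to each member of $X^{<\lambda}$, then there is $f:\lambda\to X$ with $f(i)\in F(f{\restriction}i)$ for all $i<\lambda$.

**Theorem 1.** *ZF + ONB + DIM holds in each of the following inner models of set-generic extensions of $L$.*

**(a)** *The basic Cohen model. It contains an infinite Dedekind-finite set of reals, so countable choice for sets of reals fails.*

**(b)** *A model of DC in which $\mathbb R$ cannot be well-ordered.*

**(c)** *For any regular uncountable cardinal $\kappa$ of $L$, a model with the same ${<}\kappa$-sequences of ordinals as $L$, in which $\mathrm{DC}_\lambda$ holds for all $\lambda<\kappa$ and $2^\kappa$ cannot be well-ordered.*

*In particular, if ZF is consistent, then ZF + ONB does not prove AC.*

By (b), the last conclusion holds for either definition of completeness.

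### Method and credit

The plan comes from the construction of a Hamel basis of $\mathbb R$ by Kanovei and Schindler [10], which builds on work of Beriashvili, Schindler, Wu and Yu [2]. They stratify the reals by finite supports. Each layer has a canonical well-ordering, and so a canonical basis modulo the smaller layers. The union of these bases is independent because a relation between different layers reflects to smaller supports.

Their reflection step uses $\Sigma^1_1$-absoluteness. By Blass's theorem, the plan cannot succeed for all vector spaces in a model where AC fails. We use a weaker form of reflection, which applies to arbitrary objects but yields only a *set* of witnesses with smaller support. In a Hilbert space this is enough, because the closed convex hull of that set has a unique point of least norm.

The least-norm device is that of Alaoglu and Birkhoff [1]. The resulting orthogonality resembles that in Tsankov's work on unitary representations of oligomorphic groups [12]. Lemma 5 is a version of the Halpern–Lévy continuity lemma [6]. The models in (b) and (c) adapt ideas of Pincus [11], developed by Holy and Schilhan [7, 8]: towers of generic enumerations, and hereditary almost disjointness. We prove the properties we need from scratch.

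## 2. Preliminaries

### Hilbert spaces

Closures are always topological closures, and $[X]$ denotes the closed linear span of $X$. We use the following theorems of ZF; see [4, §2] for the first two.

- Every nonempty closed convex subset of a Hilbert space has a unique element of least norm.
- Every closed subspace $E$ of a Hilbert space $H$ has an orthogonal projection, and $H=E\oplus E^\perp$.
- If $B$ is orthonormal, $v\in H$ and $\varepsilon>0$, then $\{b\in B:|\langle v,b\rangle|>\varepsilon\}$ is finite. This follows from Bessel's inequality.

### Supports

Work in a model $N$ of ZFC and fix a set $\mathfrak a$. *Definable* means definable in $N$ from $\mathfrak a$ and ordinals. All formulas below may contain these parameters.

For a set $s$, let $\mathrm{OD}_s$ be the class of sets definable with $s$ as a further parameter. It includes $L$. As usual, there is a definable class function $\Phi$ such that
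$$\mathrm{OD}_s=\{\Phi(\xi,s):\xi\in\mathrm{Ord}\}\qquad\text{for every }s.$$
Comparing least codes $\xi$ gives a well-ordering $<_s$ of $\mathrm{OD}_s$, uniformly definable from $s$.

**Definition 2.** A *support system* is a definable nonempty partially ordered set $(S,\preceq)$ such that:

1. $\preceq$ is well-founded and upward directed;
2. if $t\preceq s$, then $t\in\mathrm{OD}_s$, and hence $\mathrm{OD}_t\subseteq\mathrm{OD}_s$;
3. $S$ also carries a definable linear order.

Its *model* $M$ is the class of all $x$ such that every member of the transitive closure of $\{x\}$ lies in $\bigcup_{s\in S}\mathrm{OD}_s$.

The usual proof for HOD [9, Chapter 13] shows that $M$ is an inner model of ZF. Indeed, $M$ is transitive, it is closed under the Gödel operations because $S$ is directed, and it contains $M\cap V_\alpha$ for each $\alpha$.

We use two facts without further comment.

- A subset of $M$ that belongs to some $\mathrm{OD}_s$, $s\in S$, belongs to $M$.
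- Since $M$ is definable, any object uniquely defined in $M$ from members of $M\cap\mathrm{OD}_s$ belongs to $\mathrm{OD}_s$.

**Definition 3.** A support system has *reflection* if the following holds. Suppose that $e,s,t\in S$ satisfy $e\preceq s$, $e\preceq t$ and $t\not\preceq s$. Suppose that
$$R\in\mathrm{OD}_e,\qquad v\in\mathrm{OD}_s,\qquad w\in\mathrm{OD}_t,\qquad (v,w)\in R.$$
Then there are $r\in S$ with $e\preceq r\prec t$ and a nonempty set $C\in\mathrm{OD}_r$ such that $(v',w)\in R$ for every $v'\in C$.

The set $C$ need not have any element in $\mathrm{OD}_r$.

## 3. Reflection gives orthonormal bases

**Theorem 4.** *The model $M$ of a support system with reflection satisfies ONB and DIM.*

*Proof.* Let $H$ be a Hilbert space of $M$. Choose $e\in S$ such that $H$, with its operations and inner product, belongs to $\mathrm{OD}_e$. In this proof $r,s,t$ range over supports $\succeq e$. Spans, closures, convex hulls and projections are computed in $M$.

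Put
$$W_s=H\cap\mathrm{OD}_s,\qquad H_s=[W_s],\qquad H_{\prec s}=\Big[\bigcup_{e\preceq r\prec s}W_r\Big],\qquad K_s=H_s\cap(H_{\prec s})^\perp .$$
The sets inside the brackets are subsets of $H$ that belong to $\mathrm{OD}_s$, so they belong to $M$. Thus all four objects lie in $M\cap\mathrm{OD}_s$. We have
$$H_s=H_{\prec s}\oplus K_s,\qquad H=\bigcup_sW_s, \tag{1}$$
where the second equation uses directedness.

The projection onto $K_s$ belongs to $\mathrm{OD}_s$, so it maps $W_s$ into $U_s:=W_s\cap K_s$. It is continuous and maps $H_s$ onto $K_s$. Therefore
$$K_s=[U_s]. \tag{2}$$

**Step 1: if $t\not\preceq s$, then $K_t\perp H_s$.**

By (2), it suffices to prove $\langle v,w\rangle=0$ for $v\in W_s$ and $w\in U_t$. Suppose this fails. Multiplying $v$ by one of $\pm1,\pm i$ (by $\pm1$ in the real case), we may assume that $\operatorname{Re}\langle v,w\rangle>q$ for some rational $q>0$. The relation
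$$R=\{(x,y)\in H\times H:\operatorname{Re}\langle x,y\rangle>q\}$$
belongs to $\mathrm{OD}_e$. Reflection gives $r$ with $e\preceq r\prec t$ and a nonempty $C\in\mathrm{OD}_r$ with $C\times\{w\}\subseteq R$. In particular $C\subseteq H$, so $C\in M$.

Let $z$ be the element of least norm in the closed convex hull of $C$. The set $\{x\in H:\operatorname{Re}\langle x,w\rangle\ge q\}$ is closed and convex and includes $C$. Hence $\operatorname{Re}\langle z,w\rangle\ge q$.

On the other hand, $z$ is uniquely defined from $H$ and $C$. So $z\in W_r\subseteq H_{\prec t}$. Since $w\in K_t$, this gives $\langle z,w\rangle=0$, a contradiction.

If $s\ne t$, then $t\not\preceq s$ or $s\not\preceq t$. Thus Step 1 shows that the spaces $K_s$ are pairwise orthogonal.

**Step 2: $H$ has an orthonormal basis in $M$.**

The restriction of $<_s$ to $U_s$ belongs to $M$. We apply the Gram–Schmidt process along it. For $u\in U_s$, let $\tilde u$ be the component of $u$ orthogonal to $[\{u'\in U_s:u'<_su\}]$. Set
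$$B_s=\{\tilde u/\|\tilde u\|:u\in U_s,\ \tilde u\ne0\}.$$
This set is orthonormal. Induction along $<_s$ gives $U_s\subseteq[B_s]$, so $[B_s]=K_s$ by (2).

The definition of $B_s$ is uniform in $s$. Hence $B=\bigcup_sB_s$ belongs to $\mathrm{OD}_e$, and so to $M$. It is orthonormal by Step 1. By (1) and well-founded induction on $s$, carried out in $N$, we have $H_s\subseteq[B]$ for every $s$. Hence $[B]=H$. This proves ONB.

**Step 3: if $F\subseteq H$ is finite and $F\in\mathrm{OD}_s$, then $F\subseteq W_s$.**

First, for each $x\in H$ there is a least $t\succeq e$ with $x\in W_t$. To see this, take a minimal such $t$, and suppose $x\in W_{s'}$ with $t\not\preceq s'$. Apply reflection to the equality relation on $H$, with $v=w=x$. This gives $\{x\}\in\mathrm{OD}_r$ for some $r$ with $e\preceq r\prec t$, contradicting minimality.

Send $x$ to the pair consisting of this least $t$ and the least $\xi$ with $x=\Phi(\xi,t)$. This is an injection $H\to S\times\mathrm{Ord}$ that belongs to $\mathrm{OD}_e$. By Definition 2(3), $H$ has a linear order in $\mathrm{OD}_e$. Each element of $F$ is definable from $F$, this order, and its position in $F$.

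**Step 4: DIM holds.**

Let $E,E'\in M$ be orthonormal bases of $H$. We may assume that $e$ was chosen with $E,E'\in\mathrm{OD}_e$.

If $v\in W_s$ and $n\geq1$, the finite set $\{b\in E:|\langle v,b\rangle|>1/n\}$ belongs to $\mathrm{OD}_s$. By Step 3 it is included in $W_s$. So $v\in[E\cap W_s]$, and it follows that $H_s=[E\cap W_s]$ for every $s$. Consequently
$$E_s=(E\cap W_s)\setminus\bigcup_{e\preceq r\prec s}W_r$$
is an orthonormal basis of $K_s$. The sets $E_s$ cover $E$ by well-foundedness, and they are disjoint by Step 1. Define $E'_s$ in the same way.

We claim that $\mathrm{OD}_s$ contains a bijection $E_s\to E'_s$. If one of the two sets is finite, they have the same finite size, and we match them in $<_s$-order.

Suppose both are infinite. For $b\in E_s$, list the vectors $b'\in E'_s$ with $\langle b,b'\rangle\ne0$ by decreasing $|\langle b,b'\rangle|$, breaking ties by $<_s$. Each list has length at most $\omega$, and each $b'\in E'_s$ occurs in some list. Send $b'$ to the $<_s$-least $b$ in whose list it occurs, together with its position there. This is an injection $E'_s\to E_s\times\omega$ in $\mathrm{OD}_s$.

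If $\gamma$ is the order type of $(E_s,<_s)$, then $L$ contains a bijection $\gamma\times\omega\to\gamma$. So $\mathrm{OD}_s$ contains an injection $E'_s\to E_s$, and by symmetry one in the other direction. The explicit Schröder–Bernstein construction proves the claim.

Let $f_s$ be the $<_s$-least bijection $E_s\to E'_s$ in $\mathrm{OD}_s$. Then $\bigcup_sf_s$ is a bijection $E\to E'$. It belongs to $\mathrm{OD}_e$, and so to $M$. ∎

It remains to construct support systems with reflection.

## 4. The Cohen model and a model of DC

### The forcing

Work in $L$ and fix an ordinal $\theta\ge2$. We will use $\theta=2$ for (a) and $\theta=\omega_1^L$ for (b).

Put $D_0=\{0,1\}$, and $D_\alpha=\{\alpha\}\times\omega$ for $0<\alpha<\theta$. A condition is a finite partial function $p$ on the set of triples
$$(x,\beta,k)\qquad\text{with }x\in D_\alpha,\quad\beta<\alpha<\theta,\quad k<\omega,$$
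such that $p(x,\beta,k)\in D_\beta$. Conditions are ordered by reverse inclusion. This is a finite-support product of countable forcings, so it is ccc.

Let $G$ be generic over $L$, and put $g=\bigcup G$ and $N=L[G]$. Let $a_0=0$ and $a_1=1$. For $x\in D_\alpha$ with $\alpha>0$, recursively define a function $a_x$ on $\alpha\times\omega$ by
$$a_x(\beta,k)=a_{g(x,\beta,k)}.$$
Put $A_\alpha=\{a_x:x\in D_\alpha\}$, $A_{<\alpha}=\bigcup_{\beta<\alpha}A_\beta$, and $\mathfrak a=\langle A_\alpha:\alpha<\theta\rangle$. Density arguments give two facts.

- The reals $c(a_x)=\langle a_x(0,k):k<\omega\rangle\in2^\omega$, for $x\notin D_0$, are distinct for distinct $x$. In particular, $x\mapsto a_x$ is injective.
- If $a\in A_\alpha$ and $\beta<\alpha$, then $k\mapsto a(\beta,k)$ maps $\omega$ onto $A_\beta$.

Let $S$ consist of $\varnothing$ and the nonempty finite subsets of the individual sets $A_\alpha$, $0<\alpha<\theta$. Give these the levels $\ell(\varnothing)=0$ and $\ell(s)=\alpha$, respectively. Define
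$$t\preceq s\iff t\subseteq s\ \text{ or }\ \ell(t)<\ell(s).$$
This is a definable, directed, well-founded partial order.

The lexicographic order of the reals $c(a)$ gives a definable linear order on $\bigcup_{\alpha>0}A_\alpha$, and hence one on $S$. It also shows that $s\subseteq\mathrm{OD}_s$. By the second fact above, $A_{<\ell(s)}\subseteq\mathrm{OD}_s$. So $S$ is a support system. Call its model $M_\theta$.

Let $\pi\in L$ be a permutation of $\bigcup_\alpha D_\alpha$ that preserves each $D_\alpha$ and fixes $0$ and $1$. It acts on conditions by
$$(\pi p)(\pi x,\beta,k)=\pi(p(x,\beta,k)).$$
By induction on levels, $a_{\pi x}$ computed from $\pi G$ equals $a_x$ computed from $G$. So $G$ and $\pi G$ give the same $N$ and the same $\mathfrak a$. Therefore
$$p\Vdash\varphi(\dot a_{x_1},\dots,\dot a_{x_n})\iff\pi p\Vdash\varphi(\dot a_{\pi x_1},\dots,\dot a_{\pi x_n}). \tag{3}$$

### Continuity and reflection

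**Lemma 5.** *Let $0<\alpha<\theta$. Let $b_1,\dots,b_n\in A_\alpha$ be distinct, let $\bar d$ be a finite tuple from $A_{<\alpha}$, and suppose $N\models\varphi(b_1,\dots,b_n,\bar d)$. Then there is a finite $F\subseteq\alpha\times\omega$ such that $N\models\varphi(b'_1,\dots,b'_n,\bar d)$ whenever $b'_i\in A_\alpha$ and $b'_i{\restriction}F=b_i{\restriction}F$ for all $i$.*

*Proof.* Write $b_i=a_{x_i}$, and name the entries of $\bar d$ by their indices in the same way. Take $p\in G$ forcing the statement. Put
$$Y=\{x_1,\dots,x_n\}\cup\bigcup_{\beta<\alpha}D_\beta .$$
Let $p_0$ be the restriction of $p$ to triples whose first entry is in $Y$. All values of $p_0$ lie in $\bigcup_{\beta<\alpha}D_\beta$.

We claim that $p_0$ already forces the statement. Let $q\le p_0$. Only finitely many $x\notin Y$ occur as first entries in $\operatorname{dom}p$. Choose $\pi$ that fixes $Y$ pointwise and sends each such $x$ to a point that is not a first entry in $\operatorname{dom}q$. Then $\pi p$ is the union of $p_0$ and a function whose domain is disjoint from $\operatorname{dom}q$. So $\pi p$ is compatible with $q$, and by (3) it forces the same statement as $p$. This proves the claim.

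Choose a finite $F\subseteq\alpha\times\omega$ containing every $(\beta,k)$ for which some $(x_i,\beta,k)$ is in $\operatorname{dom}p_0$. Enlarge $F$ so that the functions $b_i{\restriction}F$ are distinct.

Let $b'_i=a_{y_i}$ be as in the statement. The $y_i$ are distinct, and $g(y_i,\beta,k)=g(x_i,\beta,k)$ for $(\beta,k)\in F$. Take a permutation $\pi$ with $\pi x_i=y_i$ that moves only finitely many points, all in $D_\alpha$. Then $\pi p_0\subseteq g$, so $\pi p_0\in G$. Now apply (3). ∎

**Lemma 6.** *The system $S$ has reflection.*

*Proof.* Let $e,s,t,R,v,w$ be as in Definition 3. If $s\prec t$, take $r=s$ and $C=\{v\}$.

Otherwise $s$ and $t$ are incomparable, so they have the same level $\alpha>0$. List $s\setminus t$ as $b_1,\dots,b_m$ without repetition. Choose ordinals with $v=\Phi(\xi,s)$, $w=\Phi(\eta,t)$ and $R=\Phi(\zeta,e)$. Then
$$\Big(\Phi\big(\xi,(s\cap t)\cup\{b_1,\dots,b_m\}\big),\ \Phi(\eta,t)\Big)\in\Phi(\zeta,e).$$
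Either $e\subseteq s\cap t$ or $e\subseteq A_{<\alpha}$. So this is a statement about the elements of $s\cup t$ and finitely many elements of $A_{<\alpha}$. Let $F$ be given by Lemma 5, and put
$$C=\Big\{\Phi\big(\xi,(s\cap t)\cup\{b'_1,\dots,b'_m\}\big):\ b'_i\in A_\alpha\text{ and }b'_i{\restriction}F=b_i{\restriction}F\text{ for all }i\Big\}.$$
Then $v\in C$. Lemma 5, with the elements of $t$ left unchanged, gives $C\times\{w\}\subseteq R$.

The set $C$ is definable from $s\cap t$ and the elements of the finite set $d=\bigcup_i\operatorname{ran}(b_i{\restriction}F)\subseteq A_{<\alpha}$.

If $s\cap t\ne\varnothing$, take $r=s\cap t$. If $s\cap t=\varnothing$, then $\ell(e)<\alpha$. Since the supports of level below $\alpha$ are directed, we can then take $r\succeq e$ of level below $\alpha$ with $d\subseteq\mathrm{OD}_r$. In both cases $e\preceq r\prec t$ and $C\in\mathrm{OD}_r$. ∎

By Theorem 4, $M_\theta$ satisfies ONB and DIM. To see that choice fails, we use the following observation:
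$$\text{if }\alpha>0,\ \ \ell(s)\le\alpha\ \text{ and }\ b\in A_\alpha\setminus s,\ \text{ then }\ b\notin\mathrm{OD}_s. \tag{4}$$
Indeed, suppose $b=\Phi(\xi,s)$. Lemma 5 gives a finite $F$ such that $b'=\Phi(\xi,s)$ for every $b'\in A_\alpha$ agreeing with $b$ on $F$. By genericity there are infinitely many such $b'$, which is absurd.

### Proof of Theorem 1(a)

Take $\theta=2$. The forcing adds $\omega$ Cohen reals. Identifying $a$ with $c(a)$, the set $A=A_1$ is the set of these reals. Thus $M_2=\mathrm{HOD}^{L[G]}_{A\cup\{A\}}$ is the basic Cohen model.

If $f:\omega\to A$ belongs to $\mathrm{OD}_s$, then $\operatorname{ran}f\subseteq s$ by (4). So $A$ is infinite and Dedekind-finite in $M_2$. Countable choice for reals would select an injective $n$-tuple from $A$ for each $n$, and hence give a countably infinite subset of $A$. So it fails. ∎

### Proof of Theorem 1(b)

Take $\theta=\omega_1^L$, which equals $\omega_1^N$ by the ccc.

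Suppose a well-ordering of the reals of $M_\theta$ belongs to $\mathrm{OD}_s$. Then all these reals belong to $\mathrm{OD}_s$. Take $b\in A_\alpha$ with $\alpha>\ell(s)$. The real $c(b)$ lies in $M_\theta$, and $b$ is definable from it. This contradicts (4).

For DC, let $X,R\in M_\theta$, where $R\subseteq X\times X$ and every element of $X$ has an $R$-successor. Let $x_0\in X$. In $N$, choose an infinite $R$-path $x_0,x_1,\dots$. Countably many supports have levels bounded below $\omega_1$, so they have an upper bound in $S$. Hence there is $s$ such that $X$, $R$ and every $x_n$ belong to $\mathrm{OD}_s$.

Let $X'$ be the set of points that begin, in $N$, an infinite $R$-path through $X\cap\mathrm{OD}_s$. Then $X'\in\mathrm{OD}_s$ and $x_0\in X'$, and every element of $X'$ has an $R$-successor in $X'$. Start at $x_0$ and always take the $<_s$-least successor in $X'$. The resulting path belongs to $\mathrm{OD}_s$, and so to $M_\theta$. ∎

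## 5. Higher dependent choice

For (c), we need any fewer than $\kappa$ supports to have an upper bound, while the order on supports remains well-founded. We use the finitely generated initial segments of a generic well-founded partial order.

### The forcing

Work in $L$, and let $\kappa$ be regular and uncountable. A condition $p$ consists of a set $X_p\subseteq\kappa$ of size less than $\kappa$ and, for each $x\in X_p$, a sequence $h^p_x\in(X_p)^{<\kappa}$ and a *label* $c^p_x\in2^{<\kappa}$.

Write ${\downarrow}x=\{x\}\cup\operatorname{ran}h^p_x$. A set is *finitely generated* if it equals ${\downarrow}x_1\cup\dots\cup{\downarrow}x_n$ for some $n\ge0$. We require:

- **(P1)** The relation $y\lhd x\iff y\in\operatorname{ran}h^p_x$ is transitive and well-founded.
- **(P2)** For all $x,y\in X_p$, the set ${\downarrow}x\cap{\downarrow}y$ is finitely generated.

Thus the union and the intersection of two finitely generated sets are finitely generated.

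Put $q\le p$ if $X_p\subseteq X_q$ and, for all $x\in X_p$, we have $h^q_x=h^p_x$ and $c^q_x\supseteq c^p_x$. Extending a condition does not change ${\downarrow}x$. If $Y\subseteq X_p$ is downward closed, the restriction $p{\restriction}Y$ is a condition, and $p\le p{\restriction}Y$.

**Lemma 7.**

1. *The forcing is ${<}\kappa$-closed.*
2. *For each $Z\subseteq\kappa$ of size less than $\kappa$, the conditions in which $Z\subseteq{\downarrow}z$ for some $z$ are dense.*
3. *If $Y$ is finitely generated in $p$, $q\le p{\restriction}Y$, and $X_p\cap X_q=Y$, then $p$ and $q$ are compatible.*

*Proof.* (1) Given a descending sequence of length less than $\kappa$, take the union of the domains and, for each point, the union of its labels. Regularity of $\kappa$ gives the size bounds. Any two points, with all their predecessors, lie in a single condition of the sequence. So (P1) and (P2) persist.

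(2) Add the missing points of $Z$ with no predecessors. Then add a new point $z$ whose sequence $h_z$ lists all the other points. Give the new points empty labels. Each new intersection in (P2) is empty or of the form ${\downarrow}y$.

(3) Take the union of $p$ and $q$, using the labels of $q$ on $Y$. Each ${\downarrow}x$ is computed within $p$ or within $q$, so (P1) holds. For $x\in X_p$ and $y\in X_q$,
$${\downarrow}x\cap{\downarrow}y=({\downarrow}x\cap Y)\cap({\downarrow}y\cap Y).$$
The set $Y$ is finitely generated in both conditions. So both sets in parentheses are finitely generated subsets of $Y$. Their intersection is finitely generated by (P2) for $p$. ∎

Let $G$ be generic over $L$, and put $N=L[G]$. By Lemma 7(1), $N$ has no new ${<}\kappa$-sequences of ordinals, and $\kappa$ remains regular.

For every $x<\kappa$, the generic gives a sequence $h_x$ and a label $c_x\in2^\kappa$. By density, the $c_x$ are distinct. Moreover,
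$$p\in G\iff h^p_x=h_x\text{ and }c^p_x\subseteq c_x\text{ for all }x\in X_p. \tag{5}$$
For the implication from right to left, use density to find $q\in G$ with $X_q\supseteq X_p$ whose labels on $X_p$ are at least as long as those of $p$. Then $q\le p$.

### The supports

Put $A=\{c_x:x<\kappa\}$. Let $\mathfrak a$ be the function on $A$ given by
$$\mathfrak a(c_x)=\langle c_{h_x(i)}:i\in\operatorname{dom}h_x\rangle .$$
For finitely generated $Y\subseteq\kappa$, put $s_Y=\{c_x:x\in Y\}$. Let $S$ be the set of all $s_Y$, ordered by inclusion. It consists of the finite unions of the sets $\{c\}\cup\operatorname{ran}\mathfrak a(c)$ with $c\in A$. So it is definable and directed.

Each $s\in S$ is generated by its finitely many maximal elements. Listing them lexicographically gives a definable linear order on $S$, and shows that they belong to $\mathrm{OD}_s$. Every other element of $s$ is $\mathfrak a(c)(i)$ for a maximal $c$ and an ordinal $i$. So $s\subseteq\mathrm{OD}_s$. A support $t\subseteq s$ is definable from finitely many elements of $s$, and hence $t\in\mathrm{OD}_s$.

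To see that $S$ is well-founded, let $\rho$ be the rank function of $\lhd$. Assign to $Y$ the natural (Hessenberg) sum of the ordinals $\omega^{\rho(x)}$ over the maximal $x\in Y$. Suppose $Y'\subsetneq Y$. Some maximal element of $Y$ is missing from $Y'$. Each maximal element of $Y'$ is either maximal in $Y$ or lies strictly below one of the missing maximal elements. So the ordinal assigned to $Y'$ is smaller.

Thus $S$ is a support system. Let $M$ be its model.

A permutation $\pi\in L$ of $\kappa$ acts on conditions by
$$X_{\pi p}=\pi[X_p],\qquad h^{\pi p}_{\pi x}=\pi\circ h^p_x,\qquad c^{\pi p}_{\pi x}=c^p_x .$$
The generics $G$ and $\pi G$ give the same $N$ and the same $\mathfrak a$. Hence
$$p\Vdash\varphi(\dot c_{x_1},\dots,\dot c_{x_n})\iff\pi p\Vdash\varphi(\dot c_{\pi x_1},\dots,\dot c_{\pi x_n}). \tag{6}$$

**Lemma 8.** *Suppose $Y$ is finitely generated in $p$, $x_1,\dots,x_n\in Y$, and $p\Vdash\varphi(\dot c_{x_1},\dots,\dot c_{x_n})$. Then $p{\restriction}Y$ forces the same statement.*

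*Proof.* Let $q\le p{\restriction}Y$. Choose $\pi$ fixing $Y$ pointwise with $\pi[X_p]\cap X_q=Y$. Then $(\pi p){\restriction}Y=p{\restriction}Y$, so $\pi p$ is compatible with $q$ by Lemma 7(3). By (6), $\pi p$ forces the statement. ∎

**Lemma 9.** *The system $S$ has reflection.*

*Proof.* Let $e,s,t,R,v,w$ be as in Definition 3, with $s=s_Y$ and $t=s_Z$. Put $r=s_{Y\cap Z}$. This is a support by (P2), and $e\subseteq r\subsetneq t$.

Choose ordinals with $v=\Phi(\xi,s)$, $w=\Phi(\eta,t)$ and $R=\Phi(\zeta,e)$. Regard
$$\big(\Phi(\xi,s),\Phi(\eta,t)\big)\in\Phi(\zeta,e) \tag{7}$$
as a statement about finitely many generators $c_x$ of $s$, $t$ and $e$.

Take $p\in G$ forcing (7), with $Y\cup Z\subseteq X_p$. By density, we may assume that the labels $c^p_x$, $x\in Y\cup Z$, are pairwise incompatible binary sequences. By Lemma 8, we may also assume $X_p=Y\cup Z$.

In $N$, call a function $j:Y\to A$ a *copy* if

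- $j(x)=c_x$ for $x\in Y\cap Z$;
- $j(x)\supseteq c^p_x$ for $x\in Y$;
- $\mathfrak a(j(x))=j\circ h^p_x$ for $x\in Y$.

The function $x\mapsto c_x$ is a copy. Its restriction to $Y\cap Z$ belongs to $\mathrm{OD}_r$, because it is determined by $p$, $\mathfrak a$, and its values at the finitely many generators of $Y\cap Z$. Also $p,Y,Z\in L$. So the set of copies belongs to $\mathrm{OD}_r$, and so does the nonempty set
$$C=\{\Phi(\xi,j[Y]):j\text{ is a copy}\}.$$

Let $j$ be a copy, and write $j(x)=c_{\sigma(x)}$. The function $\sigma:Y\to\kappa$ belongs to $L$, since $|Y|<\kappa$. It is injective, because the labels of $p$ are pairwise incompatible.

If $\sigma(x)\in Z$, then $c_{\sigma(x)}$ extends both $c^p_x$ and $c^p_{\sigma(x)}$, so $\sigma(x)=x$. Also $\sigma$ is the identity on $Y\cap Z$. Thus $\sigma\cup\mathrm{id}_Z$ is an injective function. Extend it to a permutation $\pi\in L$ of $\kappa$.

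By the definition of a copy and (5), we have $\pi p\in G$. The permutation $\pi$ fixes the indices of the generators of $t$ and $e$. It sends the indices of the generators of $s$ to indices of generators of the support $j[Y]$. Applying (6) to (7) gives $(\Phi(\xi,j[Y]),w)\in R$. So $C\times\{w\}\subseteq R$. ∎

### Proof of Theorem 1(c)

By Lemma 9 and Theorem 4, $M$ satisfies ONB and DIM. Since $L\subseteq M\subseteq N$, it has the same ${<}\kappa$-sequences of ordinals as $L$.

Next, $M$ is closed under ${<}\kappa$-sequences in $N$. Let $\langle m_i:i<\lambda\rangle\in N$ be a sequence of elements of $M$, where $\lambda<\kappa$. Choose $Y_i$ with $m_i\in\mathrm{OD}_{s_{Y_i}}$. The set $\bigcup_iY_i$ has size less than $\kappa$, so it belongs to $L$. By Lemma 7(2), it is included in some ${\downarrow}z$.

Put $s=s_{{\downarrow}z}$. Then $m_i=\Phi(\xi_i,s)$ for suitable ordinals $\xi_i$, and $\langle\xi_i:i<\lambda\rangle\in L$. So $\langle m_i:i<\lambda\rangle$ belongs to $\mathrm{OD}_s$, and hence to $M$.

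It follows that, for $\lambda<\kappa$, every instance of $\mathrm{DC}_\lambda$ in $M$ is also an instance in $N$. It has a solution in $N$, and that solution belongs to $M$.

Finally, suppose a well-ordering of $(2^\kappa)^M$ belongs to $\mathrm{OD}_{s_Y}$. Then $A\subseteq\mathrm{OD}_{s_Y}$. Take $x\in\kappa\setminus Y$ and $\xi$ with $c_x=\Phi(\xi,s_Y)$. Let $p\in G$ force this equation, where $Y\cup\{x\}\subseteq X_p$ and $s_Y$ is named through its generators.

Choose $\pi$ fixing $Y$ pointwise with $\pi[X_p]\cap X_p=Y$. By Lemma 7(3), $p$ and $\pi p$ have a common extension. By (6), it forces $\dot c_x=\dot c_{\pi x}$. This is impossible, since $\pi x\ne x$. ∎

This completes the proof of Theorem 1.

## 6. Two remarks

**Completeness in part (a).** Part (a), unlike (b) and (c), needs the definition of completeness adopted in [4]. In the Cohen model, let $E\subseteq\ell^2(A)$ consist of the finitely supported functions with sum zero. Every sequence of finite subsets of $A$ has finite union, because $A$ is linearly ordered and Dedekind-finite. So every sequence in $E$ lies in a finite-dimensional subspace, and $E$ is sequentially complete.

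The space $E$ is dense in $\ell^2(A)$, so an orthonormal basis $B$ of $E$ would be one of $\ell^2(A)$. For $a\in A$, the unit vector $\delta_a\notin E$ would then be the limit of the sequence of finite sums
$$\sum_{b\in B,\ |\langle\delta_a,b\rangle|>1/n}\langle\delta_a,b\rangle\, b\ \in E,$$
a contradiction. Thus $E$ is sequentially complete but has no orthonormal basis.

**What is not decided.** The argument of Step 3 applies to any set, so in all our models every set can be linearly ordered. They therefore say nothing about the question, noted in [13], whether ONB implies that countable unions of finite sets are countable.

## References

1. L. Alaoglu and G. Birkhoff, *General ergodic theorems*, Ann. of Math. 41 (1940), 293–309.
2. M. Beriashvili, R. Schindler, L. Wu and L. Yu, *Hamel bases and well-ordering the continuum*, Proc. Amer. Math. Soc. 146 (2018), 3565–3573.
3. A. Blass, *Existence of bases implies the axiom of choice*, Contemp. Math. 31 (1984), 31–33.
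4. B. Blackadar, I. Farah and A. Karagila, *Hilbert spaces without the countable axiom of choice*, Münster J. Math.; arXiv:2304.09602.
5. N. Brunner, *Sequential compactness and the axiom of choice*, Notre Dame J. Formal Logic 24 (1983), 89–92.
6. J. D. Halpern and A. Lévy, *The Boolean prime ideal theorem does not imply the axiom of choice*, Proc. Sympos. Pure Math. 13, Part I (1971), 83–134.
7. P. Holy and J. Schilhan, *The ordering principle and dependent choice*, arXiv:2504.02744.
8. P. Holy and J. Schilhan, *The ordering principle and higher dependent choice*, arXiv:2510.14821.
9. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
10. V. Kanovei and R. Schindler, *Definable Hamel bases and $\mathsf{AC}_\omega(\mathbb R)$*, arXiv preprint, January 2019.
11. D. Pincus, *Adding dependent choice*, Ann. Math. Logic 11 (1977), 105–145.
12. T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012), 528–555.
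13. *Chain conditions and the axiom of choice*, arXiv:2308.11826.
14. *Existence of bases implies the axiom of choice, a foundation-free proof*, arXiv:2609.20140.
15. *Bases over a fixed field and the axiom of choice*, arXiv:2612.11596.
16. *Nielsen–Schreier implies choice*, arXiv:2612.02977.
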